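\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Riemann-Hilbert problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\up}{\Omega^{\uparrow}}
\newcommand{\dn}{\Omega^{\downarrow}}

\title{A $\dbar$-steepest descent method for slowly decaying data:\\ sharp asymptotics on almost every ray}
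\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of the defocusing mKdV and AKNS hierarchies along almost every ray $x=vt$, for data of arbitrary size with $(1+|x|)^sq_0\in L^2$. For the flow of order $n$, the Zakharov--Manakov formula holds on almost every ray with error $o(t^{-1/2})$, for all such data, if and only if $s\ge\frac{n-1}{2n}$. This range contains non-integrable data. For $\frac1{2n}\le s<2$ and $(n,s)\ne(2,\frac12)$ the error is $o(t^{-s-1/(2n)}+t^{-(1+s)/2})$, and this is optimal. In particular, for $s=1$ the known error $O(t^{-3/4})$ improves to $o(t^{-1})$ on almost every ray. The proof uses an estimate for approximate solutions of the Riemann-Hilbert problem whose constant does not depend on the reflection coefficient.
\end{abstract}

\section{Introduction}

Inverse scattering turns the long-time analysis of an integrable dispersive equation into the analysis of an oscillatory Riemann-Hilbert problem (RHP). For the nonlinear Schr\"odinger (NLS) equation the leading term was found by Zakharov and Manakov \cite{ZM}, and Its \cite{Its} connected it with an explicitly solvable model problem. The nonlinear steepest descent method of Deift and Zhou \cite{DZ93} made such formulas rigorous. It was later extended to data in a weighted Sobolev space \cite{DZ03} and to general phases \cite{Var,Do}. The $\dbar$ version of the method, due to McLaughlin and Miller \cite{MM}, gives the error $O(t^{-3/4})$ when $xq_0\in L^2$ and $q_0$ has some smoothness. This was shown for NLS in \cite{DM,DMM}, for mKdV in \cite{CL}, and for the whole defocusing mKdV hierarchy by Wang and Ma \cite{WM}. Cuccagna and Pelinovsky \cite{CP}, working with focusing NLS, lowered the weight to $|x|^s$ with $s>\frac12$. Faster decay of the data yields further terms \cite{DZ94,HZ,LY}. At the opposite extreme, X.~Chen \cite{XC} recently described all $L^2$ solutions of defocusing NLS in the $L^2$ norm, with a generalized phase, and showed that classical modified scattering can fail for them.

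The pointwise results known to us concern integrable data. In the defocusing case the reflection coefficient $R$ is then continuous and $\sup|R|<1$, and the proofs use both properties. Neither is available for $s\le\frac12$. In this paper we show that, once a null set of velocities is discarded, the Zakharov--Manakov formula holds pointwise below $s=\frac12$. We find the exact threshold and the optimal error.

Consider the spectral problem
\[
\psi_x=\begin{pmatrix}-iz&q\\ \bar q&iz\end{pmatrix}\psi ,
\]
and let $P$ be a real polynomial of degree $n\ge2$. The corresponding flow of the defocusing AKNS hierarchy acts on the reflection coefficient by $R\mapsto Re^{2itP}$. For $P=2z^2$ it is the NLS equation $iq_t+q_{xx}=2|q|^2q$. For $P=cz^n$ with $n$ odd and $q$ real we get the mKdV hierarchy, and $P=4z^3$ gives $q_t+q_{xxx}=6q^2q_x$. On the ray $x=vt$ put
\[
\theta(z)=vz+P(z),\qquad r=Re^{2it\theta}.
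\]
For Schwartz data, $q(x,t)=2i\lim_{z\to\infty}zm_2(z)$, where $m$ is the first row of the usual matrix solution.

\begin{problem}\label{rhp}
Find a row vector $m=(m_1,m_2)$, analytic in $\C\setminus\R$, such that $m=(1,0)+O(z^{-1})$ at infinity and
\[
m_+=m_-\begin{pmatrix}1-|r|^2&-\bar r\\ r&1\end{pmatrix}\quad\text{on }\R .
\]
\end{problem}

\subsection{Main results}

Let $L^{2,s}=\{q_0:(1+|x|)^sq_0\in L^2(\R)\}$. We call a function $q$ on $\R\times(0,\infty)$ an \emph{$L^{2,s}$-solution} with datum $q_0$ if there are Schwartz solutions $q^{(N)}$ such that $q^{(N)}(\cdot,0)\to q_0$ in $L^{2,s}$ and $q^{(N)}\to q$ almost everywhere. By continuous dependence, this includes the following solutions whenever $q_0\in L^{2,s}$: the $L^2$ solutions of NLS \cite{Ts} and mKdV \cite{HKV}, the global Sobolev solutions of the higher mKdV equations \cite{Gr}, and the solutions with data in $H^{n-1,1}=H^{n-1}\cap L^{2,1}$ that \cite{WM} obtains from \cite{Zh}. Limits as $t\to\infty$ are essential limits. They are ordinary limits when $q$ is continuous.

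Every $q_0\in L^2$ has a reflection coefficient $R$, defined almost everywhere (Lemma \ref{L2}), and
\[
\eta=-\frac1{2\pi}\log(1-|R|^2)\in L^1(\R).
\]
For all but finitely many $v$, the real zeros $z_1<\dots<z_l$ of $\theta'$ are simple. Put $D_\pm=\{\xi\in\R:\pm\theta'(\xi)>0\}$, $\nu_j=\eta(z_j)$, $\varepsilon_j=\sgn P''(z_j)$, and
\begin{equation}\label{vartheta}
\vartheta_j=\lim_{\epsilon\downarrow0}\Big[\int_{D_-\setminus(z_j-\epsilon,z_j+\epsilon)}\frac{\eta(\xi)\,d\xi}{\xi-z_j}-\varepsilon_j\nu_j\log\epsilon\Big].
\end{equation}
The Zakharov--Manakov term is
\begin{gather}
q_{as}(vt,t)=\sum_{j=1}^lq_j,\qquad q_j=\Big(\frac{2\nu_j}{t|P''(z_j)|}\Big)^{1/2}e^{i\varphi_j},\label{qas}\\
\varphi_j=\varepsilon_j\Big(\frac\pi4+\arg\Gamma(i\nu_j)-\nu_j\log\big(2t|P''(z_j)|\big)\Big)-2t\theta(z_j)-\arg R(z_j)+2\vartheta_j ,\notag
\end{gather}
with $q_j=0$ if $R(z_j)=0$. For $P=2z^2$ this is the formula of \cite{DZ03}.

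Finally, let $k-2$ be the largest multiplicity of a real zero of $P''$, with $k=2$ if there is none. Thus $2\le k\le n$, and $k=n$ for $P=cz^n$.

\begin{theorem}\label{main}
Let $\frac1{2k}\le s<2$ and $(k,s)\ne(2,\frac12)$, and let $q$ be an $L^{2,s}$-solution. For almost every $v\in\R$ the limits \eqref{vartheta} exist, and
\[
q(vt,t)=q_{as}(vt,t)+o\big(t^{-s-\frac1{2k}}+t^{-\frac{1+s}2}\big),\qquad t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{fast}
Under the same assumptions, $q(vt,t)=o(t^{-s-\frac1{2k}})$ for almost every $v$ in the fast decaying region, that is, for which $\theta$ has no real stationary point.
\end{theorem}

\begin{cor}
For the mKdV hierarchy ($P=cz^n$, $c>0$, $n\geq3$ odd) with $q_0\in H^{n-1,1}$,
\[
q(vt,t)=q_{as}(vt,t)+o(t^{-1})\ \text{ for a.e. }v<0,\qquad q(vt,t)=o(t^{-1-\frac1{2n}})\ \text{ for a.e. }v>0 .
\]
\end{cor}

The corresponding errors in \cite{WM} are $O(t^{-3/4})$ and $O(t^{-1})$. The next theorem shows that neither term of our error can be reduced.

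\begin{theorem}\label{sharp}
Let $P=cz^n$, let $V\subset\R\setminus\{0\}$ be a compact interval of positive length, and let $\omega(t)\to\infty$. In each case below there is a continuous $L^{2,s}$-solution, with real datum $q_0\in\bigcap_NH^N$, for which $q_{as}(vt,t)\equiv0$ and the stated lower bound holds on the stated set of velocities.
\begin{enumerate}
\item[(1)] If $\frac1{2n}\le s<2$: $\ \limsup_{t\to\infty}\omega(t)t^{s+\frac1{2n}}|q(vt,t)|=\infty$ for all $v\in V$.
\item[(2)] If $0<s<\frac1{2n}$: $\ \limsup_{t\to\infty}t^{1/n}|q(vt,t)|>0$ for all $v\in V$.
\item[(3)] If $\frac12<s<2$ and $l\ge1$ on $V$: $\ \limsup_{t\to\infty}\omega(t)t^{\frac{1+s}2}|q(vt,t)|=\infty$ on a subset of $V$ of positive measure.
\end{enumerate}
\end{theorem}

\begin{cor}\label{threshold}
Let $P=cz^n$ and $s\geq0$. Every $L^{2,s}$-solution satisfies $q=q_{as}+o(t^{-1/2})$ on almost every ray if and only if $s\ge\frac{n-1}{2n}$. The threshold is $\frac14$ for NLS, $\frac13$ for mKdV and $\frac25$ for fifth order mKdV.
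\end{cor}

\begin{remark}
For the free Schr\"odinger equation, the pseudoconformal transformation turns convergence along almost every ray into Carleson's problem of pointwise convergence to the initial datum. So the case $n=2$ of Corollary \ref{threshold} is a nonlinear counterpart of the theorems of Carleson \cite{Car} and Dahlberg--Kenig \cite{DK}. Rates in the linear problem are studied in \cite{CFW,CFL}.

Unlike the estimates of \cite{WM}, ours omit a null set of rays, and we do not treat the Painlev\'e region. In the excluded case $(k,s)=(2,\frac12)$, Theorem \ref{main} with a smaller $s$ gives the error $O(t^{-3/4+\epsilon})$. We do not know whether $\epsilon$ can be removed.
\end{remark}

\subsection{Outline}

Section \ref{s:ist} builds analytic approximations of $R$ from truncations of the potential. Section \ref{s:strategy} explains the strategy and proves the estimate that replaces small norm theory. In Section \ref{s:conj} we select the admissible rays and study the conjugating function on them. Sections \ref{s:model} and \ref{s:lens} construct an approximate solution from the model problem and a lens opening. Its errors are estimated in Section \ref{s:err}, except for one oscillatory integral, which is treated in Section \ref{s:max}. Theorems \ref{main} and \ref{fast} are proved in Section \ref{s:rep}, and optimality in Section \ref{s:sharp}.

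\section{Inverse scattering transform and truncated potentials}\label{s:ist}

We write $z=u+iy$ and $F^*(z)=\overline{F(\bar z)}$. The letters $X,X'$ range over $1,2,4,\dots$. Let $q_0\in L^1\cap L^2$. For an interval $J$, solve
\[
\partial_xG=\begin{pmatrix}0&q_0e^{2ixz}\\ \bar q_0e^{-2ixz}&0\end{pmatrix}G
\]
with $G=I$ at the left end of $J$, and let $G_J(z)$ be the value at the right end. Write
\[
G_J=\begin{pmatrix}a_J&b_J^*\\ b_J&a_J^*\end{pmatrix},\quad T_J=\frac1{a_J},\quad R_J^+=\frac{b_J}{a_J},\quad R_J^-=\frac{b_J}{a_J^*},\quad \eta_J=\frac1\pi\log|a_J|\ \text{ on }\R.
\]
We omit the subscript for $J=\R$ and use the subscript $X$ for $J=(-X,X)$. The reflection coefficient is $R=R^+$. Let $\ba=a$ in $\C_+$ and $\ba=a^*$ in $\C_-$. We use the following standard facts \cite{BC,FT,Zh}.

\begin{enumerate}
\item[(S1)] $\det G_J=1$, so $|R_J^\pm|^2=1-|T_J|^2\le2\pi\eta_J$ on $\R$. The function $a_J$ is bounded and analytic in $\C_+$, and
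\[
a_J(z)=\exp\Big(-i\int_\R\frac{\eta_J(\xi)\,d\xi}{\xi-z}\Big),\qquad \int_\R\eta_J=\frac12\|q_0\|^2_{L^2(J)}.
\]
In particular $|\ba|\geq1$.
\item[(S2)] If $J\subset(-\infty,X)$, then $e^{2iXz}b_J$ is bounded and analytic in $\C_+$. If $J\subset(-X,\infty)$, the same holds for $e^{-2iXz}b_J$ in $\C_-$. For bounded $J$, $G_J$ is entire and bounded in horizontal strips.
\item[(S3)] Replacing $q_0(x)$ by $\overline{q_0(-x)}$ and $J$ by $-J$ transposes $G_J$.
\item[(S4)] The map $q_0\mapsto R$ is a bijection from the Schwartz class onto the Schwartz functions with $\sup|R|<1$. Real $q_0$ correspond to $R(-u)=\overline{R(u)}$. For such $R$, the solution of RHP \ref{rhp} is bounded and $m_2=q/(2iz)+O(z^{-2})$. At $t=0$ one has $|m_{2+}|=|b_{(x,\infty)}|$.
\end{enumerate}

Our analytic approximations of $1$ and $R^\pm$ in $\C_\pm$ are
\[
A_X^+=\frac{a_{(-\infty,X)}}a,\quad B_X^+=\frac{b_{(-\infty,X)}}a,\qquad A_X^-=\frac{a^*_{(-X,\infty)}}{a^*},\quad B_X^-=\frac{b_{(-X,\infty)}}{a^*}.
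\]
On $\R$ their error is measured by the positive definite real quadratic forms
\[
\mathcal Q^\pm(\alpha,\beta)=|a|^2\big(|\alpha|^2+|\beta|^2-2\Re(\overline{R^\pm}\alpha\beta)\big)=|\alpha|^2+|a|^2|\bar\beta-\overline{R^\pm}\alpha|^2 .
\]
By symmetry, $\mathcal Q^\pm\ge\max(|\alpha|^2,|\beta|^2)$. Put $\gamma_X=\|q_0\|_{L^2(|x|>X)}$ and
\[
g_X=\sum_\pm\mathcal Q^\pm(A_X^\pm-1,B_X^\pm-R^\pm)+\sum_J\big(\eta_J+|1-T_J|^2\big),
\]
where $J$ runs over the four intervals $\pm(X,\infty)$ and $\pm(X,2X)$.

\begin{lemma}\label{trunc}
With absolute constants, $\int_\R g_X\lesssim\gamma_X^2$, and on $\R$
\begin{gather}
|A_X^\pm-1|+|B_X^\pm-R^\pm|+|R_X^\pm-R^\pm|+|T_X-T|\lesssim g_X^{1/2},\label{pt1}\\
|\eta_X-\eta|\lesssim g_X^{1/2}+g_X.\label{pt2}
\end{gather}
\end{lemma}

\begin{proof}
Split an interval into a left part $1$ and a right part $2$, and omit the subscript for their union. Then $G=G_2G_1$, so on $\R$
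\[
a=a_1a_2+b_1\bar b_2,\qquad b_2=b\bar a_1-\bar ab_1,\qquad b_1=a_2b-b_2a .
\]
First split $\R$ at $X$. The second identity gives $\mathcal Q^+(A_X^+-1,B_X^+-R)=|1-a_1/a|^2+|b_2/a|^2$. The first gives
\[
|a_1|^2+|b_2|^2=|a_1a_2|^2-|b_1b_2|^2=\Re[(2a_1a_2-a)\bar a].
\]
Hence $\mathcal Q^+(A_X^+-1,B_X^+-R)=2\Re F$, where $F=a_1(a_2-1)/a$ is bounded and analytic in $\C_+$. By (S1), $yF(iy)\to\frac12\|q_0\|^2_{L^2(X,\infty)}$ as $y\to\infty$. The Poisson formula and monotone convergence give $\int2\Re F=\pi\|q_0\|^2_{L^2(X,\infty)}$. The term $\mathcal Q^-$ follows from (S3). The same argument applies to $|1-T_J|^2+|R^+_J|^2=2\Re(1-T_J)$, and (S1) handles $\eta_J$. This proves the integral bound.

For a general splitting, the identities give
\[
T=\frac{T_1T_2}{1+R_1^+\overline{R_2^-}},\qquad R^+=R_2^++\frac{R_1^+T_2^2}{1+R_1^+\overline{R_2^-}} .
\]
So removing one of the two parts, say $J$, changes $T$ and $R^+$ by $O(|1-T_J|+|R_J^+|)$. This follows from the formulas if $|R_J^+|\le\frac12$, and is trivial otherwise. By (S3) the same holds for $R^-$. Removing $J$ changes $\log|a|$ by at most $\log(|a_J|+|b_J|)\le\pi\eta_J+|R_J^+|$. Removing both tails gives \eqref{pt1} and \eqref{pt2}.
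\end{proof}

We deduce the little that we need from the $L^2$ scattering theory, for which see \cite{SW,Den}.

\begin{lemma}\label{L2}
For $q_0\in L^2$, the functions $R_X^+$ converge in $L^2$ to a function $R$, and $\eta\in L^1$. If $q_0^{(N)}\to q_0$ in $L^2$, then $R^{(N)}\to R$ in $L^2_{loc}$ and $\eta^{(N)}\to\eta$ in $L^1+L^2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{trunc} to truncations of $q_0$. It shows that $R_X^+$ is Cauchy in $L^2$ and $\eta_X$ is Cauchy in $L^1+L^2$, uniformly for $q_0$ in a compact subset of $L^2$. Fatou's lemma gives $\eta\in L^1$. For fixed $X$, we have $G_X^{(N)}\to G_X$ uniformly on $\R$, and $\eta_X^{(N)}$ is bounded in $L^1$. Hence $\eta_X^{(N)}\to\eta_X$ in $L^2$, and the claims follow.
\end{proof}

\section{Overview of the strategy}\label{s:strategy}

We prove estimates for Schwartz data with constants that do not involve $\sup|R|$, and then pass to the limit. We therefore cannot use the usual resolvent bound, which grows like $(1-\sup|R|)^{-1}$. Instead we write down an approximate solution $f$ and show that it determines $q$ up to the \emph{square} of its defect. The argument adapts the hypercircle method of Prager and Synge \cite{PS}. The weighted norm in it comes from the Hilbert space approach to inverse scattering of Volberg and Yuditskii \cite{VY}; see also \cite{TT}.

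Let $q_0$ be Schwartz and fix $(x,t)$. The residual $\rho=\rho(f)$ of a row vector function $f$ is
\[
\rho_1=f_{1+}-f_{1-}-rf_{2+},\qquad \rho_2=f_{2-}-f_{2+}-\bar rf_{1-}.
\]
The jump condition of RHP \ref{rhp} is equivalent to $\rho(m)=0$. At each point of $\R$ define two norms on $\C^2$:
\begin{align*}
|U|_r^2&=|U_1+rU_2|^2+|TU_2|^2=|U_2+\bar rU_1|^2+|TU_1|^2,\\
|\rho|_*^2&=|\rho_1|^2+|a|^2|\rho_2-\bar r\rho_1|^2=|\rho_2|^2+|a|^2|\rho_1-r\rho_2|^2 .
\end{align*}
Let $\|\cdot\|_r$ and $\|\cdot\|_*$ be the associated $L^2(\R)$ norms. We have $|\rho|_*\le|a|(|\rho_1|+|\rho_2|)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\rho_1\bar U_1+\rho_2\bar U_2|\le|\rho|_*|U|_r,\qquad|\rho_1U_2+\rho_2U_1|\le|\rho|_*|U|_r .
\end{equation}

A \emph{trial function} is a bounded row vector $f$, locally Lipschitz in $\C_\pm$, with boundary values almost everywhere, such that $\rho\in L^1(\R)$, $\dbar f\in L^1(\C\setminus\R)$, and
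\[
f_1=1+O(z^{-1}),\qquad f_2=\frac{q_f}{2iz}+o(z^{-1}),\qquad z\to\infty,
\]
for some number $q_f$. With $\det(f,g)=f_1g_2-f_2g_1$, put
\begin{align*}
\NN(f)&=\|\rho\|_*+\int_\R\|(\ba\,\dbar f)(\cdot+iy)\|_{L^2}\,dy,\\
\LL(f)&=2i\int_\C\det(\dbar f,f)\,dA-\int_\R(\rho_1f_{2+}+\rho_2f_{1-})\,du .
\end{align*}

\begin{prop}\label{hyper}
There is an absolute constant $C$ such that every trial function satisfies
\[
|\pi(q(x,t)-q_f)-\LL(f)|\le C\NN(f)^2 .
\]
\end{prop}

\begin{proof}
Since $\rho(m)=0$, the jump of $\det(f,m)$ across $\R$ is $\rho_1m_{2+}+\rho_2m_{1-}$. At infinity, $\det(f,m)=(q-q_f)/(2iz)+o(z^{-1})$. Stokes' theorem in the two half-planes gives
\begin{equation}\label{exact}
\pi(q-q_f)=2i\int_\C\det(\dbar f,m)\,dA-\int_\R(\rho_1m_{2+}+\rho_2m_{1-})\,du .
\end{equation}
Replacing $m$ by $f$ on the right yields $\LL(f)$. By \eqref{CS}, it suffices to prove that $e=f-m$ satisfies
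\begin{equation}\label{apost}
\|(e_{1-},e_{2+})\|_r+\sup_{y\ne0}\|(e/\ba)(\cdot+iy)\|_{L^2}\lesssim\NN(f).
\end{equation}
We may assume $\NN(f)<\infty$. For $z\in\C_\pm$ let
\[
\tilde f(z)=\frac1{\pi\ba(z)}\int_{\C_\pm}\frac{(\ba\,\dbar f)(z')}{z-z'}\,dA(z').
\]
Convolution with $1/(\pi(u+iy))$ has norm $2$ on $L^2(\R)$ and is strongly continuous in $y\neq0$. So $(\ba\tilde f)(\cdot+iy)$ has $L^2$ norm at most $2\NN(f)$ and has $L^2$ limits as $y\to0^\pm$. Hence $\tilde f$ satisfies the bound \eqref{apost}, and $\|\rho(\tilde f)\|_*\lesssim\NN(f)$.

The function $\phi=e-\tilde f$ lies in the Hardy spaces $H^2(\C_\pm)$, and $\|\rho(\phi)\|_*\lesssim\NN(f)$. Put $U=(\phi_{1-},\phi_{2+})$. The two Hardy spaces are orthogonal, so
\[
\int\big(\rho_1(\phi)\bar U_1+\rho_2(\phi)\bar U_2\big)=\int\big(\phi_{1+}\bar\phi_{1-}+\phi_{2-}\bar\phi_{2+}\big)-\|U\|_r^2=-\|U\|_r^2 .
\]
By \eqref{CS}, $\|U\|_r\le\|\rho(\phi)\|_*$. This bounds the $L^2$ norms of $T\phi_{1-}$ and $T\phi_{2+}$. It also bounds those of $\phi_{1+}=\rho_1(\phi)+U_1+rU_2$ and $\phi_{2-}=\rho_2(\phi)+U_2+\bar rU_1$. Thus $\phi/\ba$ has norm $O(\NN(f))$ in $H^2(\C_\pm)$, and \eqref{apost} follows.
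\end{proof}

We shall construct $f$ with $q_f=q_{as}$. The weight $\ba$ can be very large near $\R$, so we use cutoffs whose $\dbar$-derivatives vanish there faster than exponentially. All terms of $\LL(f)$ except one are then estimated on each ray separately. The last one is linear in $B_X^\pm-R^\pm$ and is controlled by a maximal inequality in $v$.

\section{Conjugation}\label{s:conj}

Fix $s$ as in Theorem \ref{main}. Choose $s'$ with $s<s'<\min(2,s+\frac1{12})$, and with $s'<\frac12$ if $s<\frac12$. Choose $p\in(\frac12,1)$ with $ps'<1$. A \emph{gauge} is a positive function $\mu$ on $[1,\infty)$ such that $x^s\mu(x)$ decreases to $0$ and $x^{s'}\mu(x)$ is nondecreasing. Summing geometric series gives
\begin{equation}\label{gauge}
\sum_{X'\le X}X'\mu(X')^p\lesssim X\mu(X)^p,\qquad\sum_{X'\le X}X'^2\mu(X')\lesssim X^2\mu(X).
\end{equation}
Also $X^{-2}\lesssim\mu(X)^{2p}\lesssim\mu(X)\lesssim\mu(X)^p$. We say that $q_0$ \emph{obeys} $\mu$ if
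\[
\|q_0\|_{L^2}\le\mu(1),\qquad\sum_X\gamma_X^2/\mu(X)^2\le1 .
\]
The members of a convergent sequence in $L^{2,s}$ obey a common gauge. Indeed, their series $\sum X^{2s}\gamma_X^2$ converge uniformly, so we can take $\mu(x)=x^{-s}c(x)$ with $c(1)$ large and $c$ decreasing to $0$ slowly enough.

Until Section \ref{s:rep}, $q_0$ is a Schwartz function obeying $\mu$. By Lemma \ref{trunc},
\[
\mathcal G=\eta+\sum_Xg_X/\mu(X)^2
\]
has $L^1$ norm bounded in terms of $\mu(1)$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and fix $\lambda\geq1$. We call $z_0\in\R$ \emph{good} if $\mathcal M\mathcal G(z_0)\le\lambda$.

Fix a compact interval $V$ of velocities for which all real stationary points are simple. Let $V_\lambda$ be the set of $v\in V$ for which they are all good. The maps $v\mapsto z_j$ are diffeomorphisms, so the maximal theorem gives
\begin{equation}\label{bad}
|V\setminus V_\lambda|\le C(P,V,\mu)/\lambda .
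\end{equation}
From now on $v\in V_\lambda$. Constants may depend on $P,V,s,s',p,\mu,\lambda$, but not on $q_0$, $v$ or $t$. We shall often use the following bound for the Poisson integral of $F\ge0$:
\begin{equation}\label{poisson}
\mathcal P[F](z)\lesssim\frac{|z-z_0|}{|y|}\,\mathcal MF(z_0).
\end{equation}

\begin{lemma}\label{good}
Let $z_0$ be good. Then $|b(z_0)|\lesssim1$, and for all $X$ and all $w\in\C$,
\begin{equation}\label{bexp}
\begin{split}
|b_X(z_0+w)-b(z_0)|&\lesssim\mu(X)^pe^{CX|w|},\\
|b_X(z_0+w)+b_X(z_0-w)-2b(z_0)|&\lesssim\mu(X)e^{CX|w|}.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{etaexp}
\begin{split}
X\int_{|\xi|<1/X}|\eta(z_0+\xi)-\eta(z_0)|\,d\xi&\lesssim\mu(X)^p,\\
X\int_{|\xi|<1/X}|\eta(z_0+\xi)+\eta(z_0-\xi)-2\eta(z_0)|\,d\xi&\lesssim\mu(X).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\pm(X,2X)$ and $z=z_0+w$. We claim that
\begin{equation}\label{block}
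\|G_J(z)-I\|\lesssim\mu(X)e^{CX|w|}.
\end{equation}
For $y\ge1/X$, (S1), (S2) and \eqref{poisson} give
\[
\log|a_J|\lesssim X|w|,\qquad |1-T_J|+e^{-4Xy}\big(|b_JT_J|+|b_J^*T_J|\big)\lesssim\mu(X)X|w| .
\]
Together with $a_J^*-1=T_J-1+b_Jb_J^*T_J$, this proves \eqref{block} for $y\ge1/X$. The case $y\le-1/X$ is symmetric. In the strip $|y|<1/X$, the function $\log\|G_J-I\|$ is subharmonic and bounded above, so it is majorized by its Poisson integral for the strip. The harmonic measure at $z$ has first moment $O(1/X)$ about $z$. This gives \eqref{block} in the strip.

We have $G_{2X}=G_{(X,2X)}G_XG_{(-2X,-X)}$ and $\|G_{(-1,1)}(z)\|\lesssim e^{C|w|}$. Since $\sum\mu(X)<\infty$, it follows that
\[
\|G_X(z)\|\lesssim e^{CX|w|},\qquad\|G_{2X}(z)-G_X(z)\|\lesssim\mu(X)e^{CX|w|}.
\]
In particular $|b(z_0)|\lesssim1$ and $|b_X(z_0)-b(z_0)|\lesssim\mu(X)$. Apply Cauchy's estimates to $G_{2X'}-G_{X'}$ on discs of radius $1/X'$ and sum with \eqref{gauge}. The result is
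\[
|b_X'(z)|\lesssim X\mu(X)^pe^{CX|w|},\qquad|b_X''(z)|\lesssim X^2\mu(X)e^{CX|w|},
\]
and \eqref{bexp} follows. For real $|w|\le1/X$ the same bounds hold for $\eta_X=\frac1{2\pi}\log(1+|b_X|^2)$. By \eqref{pt2}, the mean of $|\eta-\eta_X|$ over this interval is $O(\mu(X))$. This proves \eqref{etaexp}.
\end{proof}

We next fix the geometry. Let $\sigma(u)=\sgn\theta'(u)$. Let $d=d(u)=\min_j|u-z_j|$ if $l\geq1$, and $d(u)=1+|u|$ if $l=0$. Then $|\theta'|\gtrsim d$ and $|\theta^{(N)}|\lesssim|\theta'|d^{1-N}$ on $\R$ for $N\geq1$. So there is $\kappa=\kappa(P,V)\in(0,\frac14)$ such that
\begin{equation}\label{imtheta}
|\Im\theta(z)-y\theta'(u)|\le\tfrac12|y\theta'(u)|\quad\text{in the lens }\ \Omega=\{|y|<2\kappa d(u)\}.
\end{equation}
Let $\up$ and $\dn$ be the parts of $\Omega$ where $\sigma(u)y>0$ and $\sigma(u)y<0$. Thus $e^{2it\theta}$ decays in $\up$. Let $d_0\le\frac14$ be a power of two, sufficiently small in terms of $P,V,\kappa$. In particular, the $z_j$ are at least $10d_0$ apart, and $|P''|\gtrsim1$ within distance $4d_0$ of them. Let $Q_j=\{|u-z_j|\le d_0,\ |y|\le d_0\}$.

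The conjugating function and its companions are
\[
\delta=\exp\Big(i\int_{D_-}\frac{\eta\,d\xi}{\xi-z}\Big),\quad
\Delta^\pm=\exp\Big(\mp2i\int_{D_\mp}\frac{\eta\,d\xi}{\xi-z}\Big),\quad
E=\exp\Big(i\int_\R\frac{\sigma\eta\,d\xi}{\xi-z}\Big).
\]
By (S1), $\Delta^\pm=\ba E$ in $\C_\pm$. Write
\[
Z\preceq Z'\quad\text{if}\quad|Z|\le Ce^{Cd(u)/|y|}Z' .
\]
We have $\mathcal P[\eta]\lesssim1+d/|y|$, by \eqref{poisson} if $l\ge1$ and by $\|\eta\|_{L^1}\lesssim1$ if $l=0$. Hence
\begin{equation}\label{growth}
\ba,\ \delta,\ \delta^{-1},\ \Delta^\pm\preceq1\quad\text{in }\C\setminus\R .
\end{equation}
If $u\in D_\pm$, $\xi\in D_\mp$ and $z_j$ is nearest to $u$, then $|\xi-u|\gtrsim d(u)+|\xi-z_j|$. Since $z_j$ is good,
\begin{equation}\label{symbol}
|\Delta^\pm|=1,\qquad|(\Delta^\pm)'|\lesssim1/d\qquad\text{on }D_\pm .
\end{equation}

\begin{prop}\label{Eexp}
Let $|w|\le2d_0$, $|\Im w|\ge\kappa|\Re w|$ and $\varepsilon_j\Im w^2>0$. With the principal branch,
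\[
E(z_j+w)=a(z_j)^{-1}e^{-2i\vartheta_j}(w^2)^{-i\varepsilon_j\nu_j}e^{i\mathcal Y(w)},
\]
where $|\mathcal Y(w)|\lesssim\mu(1/|w|)^p$ and $|\mathcal Y(w)+\mathcal Y(-w)|\lesssim\mu(1/|w|)$.
\end{prop}

\begin{proof}
Translate $z_j$ to $0$ and put $\eta^0=\eta-\nu_j\mathbf 1_{|\xi|<4d_0}$. On $|\xi|<4d_0$ we have $\sigma=\varepsilon_j\sgn\xi$. Therefore
\[
\int\frac{\sigma\eta\,d\xi}{\xi-w}=\Big[\int\frac{\sigma\eta^0}\xi\,d\xi+2\varepsilon_j\nu_j\log(4d_0)\Big]-\varepsilon_j\nu_j\log(-w^2)+\mathcal Y(w),
\]
where
\[
\mathcal Y(w)=\int\frac{\sigma\eta^0\,w}{\xi(\xi-w)}\,d\xi+\varepsilon_j\nu_j\log\Big(1-\frac{w^2}{16d_0^2}\Big).
\]
Since $\sigma=1-2\cdot\mathbf 1_{D_-}$, the bracket equals $-\arg a(z_j)-2\vartheta_j$. Also $\log(-w^2)=\log w^2-i\pi\varepsilon_j$ and $e^{\pi\nu_j}=|a(z_j)|$. This gives the formula.

We have $|\xi\pm w|\gtrsim|\xi|+|w|$. A dyadic decomposition and \eqref{etaexp} give
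\[
|\mathcal Y(w)|\lesssim|w|+\sum_X\mu(X)^p\min(1,X|w|).
\]
In $\mathcal Y(w)+\mathcal Y(-w)$ the kernel is $2w^2\sigma/(\xi(\xi^2-w^2))$, which is even on $|\xi|<4d_0$. The second estimate in \eqref{etaexp} therefore bounds this sum by a multiple of $|w|^2+\sum_X\mu(X)\min(1,X^2|w|^2)$. Now use \eqref{gauge}.
\end{proof}

\section{A model Riemann-Hilbert problem}\label{s:model}

Let $w=z-z_j$ and $\zeta=(2t|P''(z_j)|)^{1/2}w$. Put
\[
r_j=R(z_j)e^{2it\theta(z_j)-2i\vartheta_j}\big(2t|P''(z_j)|\big)^{i\varepsilon_j\nu_j},\qquad
\Phi_j=r_j(\zeta^2)^{-i\varepsilon_j\nu_j}e^{i\varepsilon_j\zeta^2/2}.
\]
In the double sector $|\Im w|\le2\kappa|\Re w|$ let $\sigma=\varepsilon_j\sgn\Re w$, and
\[
W_j=\begin{pmatrix}0&0\\ \sigma\Phi_j&0\end{pmatrix}\ \text{ if }\varepsilon_j\Im w^2>0,\qquad
W_j=\begin{pmatrix}0&\sigma\Phi_j^*\\0&0\end{pmatrix}\ \text{ if }\varepsilon_j\Im w^2<0 .
\]

\begin{problem}
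Find a bounded $2\times2$ matrix function $M_j$, analytic off the lines $|\Im w|=2\kappa|\Re w|$, such that $M_j\to I$ at infinity and $M_j^{out}=M_j^{in}(I+W_j)$. Here ``in'' denotes the side facing the real axis.
\end{problem}

For $\varepsilon_j=1$ this is the parabolic cylinder problem \cite{Its,DZ93,DZ03,DMM}, with its rays rotated by analytic continuation. It has a unique solution $M(\zeta;r_j)$, and
\[
M=I+\frac{M^{(1)}}\zeta+\frac{M^{(2)}}{\zeta^2}+O(\zeta^{-3}),\qquad
M^{(1)}_{12}=-i\sqrt{\nu_j}\,e^{i(\pi/4+\arg\Gamma(i\nu_j)-\arg r_j)} .
\]
The expansion and the bound on $M$ are uniform when $|r_j|$ stays away from $1$, as it does by Lemma \ref{good}. For $\varepsilon_j=-1$ the solution is $\overline{M(-\bar\zeta;\bar r_j)}$.

Let $\sigma_3=\operatorname{diag}(1,-1)$. Since $W_j$ is odd and off-diagonal, uniqueness gives $M_j(-w)=\sigma_3M_j(w)\sigma_3$. So the diagonal entries of $M_j$ are even and the other two are odd.

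Fix a smooth function $K_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
\[
K(z)=K_0\big(|y|/(\kappa d(u))\big).
\]
In the doubled square $2Q_j$, put $\hat M_j=M_j(I+(1-K)W_j)$ inside $\Omega$ and $\hat M_j=M_j$ outside. Then $\hat M_j$ is continuous for $z\ne z_j$ and has the same parity as $M_j$. Since $W_j^2=0$,
\begin{equation}\label{modeldbar}
\dbar\hat M_j=-(\dbar K)\hat M_jW_j,\qquad\|\hat M_j-I\|\lesssim(1+|\zeta|)^{-1}.
\end{equation}
The expansion and the parity show that in $2Q_j\setminus Q_j$
\begin{equation}\label{modelout}
\hat M_j=\begin{pmatrix}1+O(t^{-1})&\dfrac{q_j}{2iw}+O(t^{-3/2})\\ O(t^{-1/2})&1+O(t^{-1})\end{pmatrix},
\end{equation}
with $q_j$ as in \eqref{qas}.

\section{Lenses opening}\label{s:lens}

Our cutoffs are an explicit instance of Dyn'kin's pseudoanalytic extension \cite{Dyn}.

\begin{lemma}\label{step}
There is a bounded Lipschitz function $H$ on $\C$ such that $H=0$ for $u\le0$, $H=1$ for $u\ge1$, $0\le H\le1$ on $\R$, and $|\dbar H|\le Ce^{-c/y^2}$.
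\end{lemma}

\begin{proof}
For small $c'>0$, the function $H_0(z)=[1+\exp(z^{-2}-(1-z)^{-2})]^{-1}$ is analytic in $|y|\le2c'u(1-u)$, $0<u<1$. In this region $H_0,H_0'=O(e^{-c/u^2})$ near $0$, and similarly for $1-H_0$ near $1$. For $0<u<1$ put
\[
H=K_1H_0(z)+(1-K_1)H_0(u),\qquad K_1=K_0\big(|y|/(c'u(1-u))\big).
\]
Then $\dbar H$ vanishes unless $c'u(1-u)\le|y|$, and it is $O(\exp(-c/(u(1-u))^2))$.
\end{proof}

Let $\tau$ be a large power of $4$ and let $\tau\le t<4\tau$. Put
\[
h=\tau^{-1/2},\qquad\mu_0=\mu(1/h),\qquad d_h=\max(d,h),\qquad\varkappa=\frac{\mu(\tau d_h)}{(1+d)^{1/2}} .
\]
Fix a power of two $L$ such that $|z_j|+1\le L/2$, and such that $|\theta'|\approx|u|^{n-1}$ and $|P''|\approx|u|^{n-2}$ for $|u|\ge L$. Let $\ell$ denote powers of two. Consider the intervals $z_j\pm[\ell,2\ell]$ with $h\le\ell\le d_0$, and $\pm[\ell,2\ell]$ with $\ell\ge L$. List them from left to right as $[u_\iota,u_\iota']$, $\iota\in\mathbb Z$, and set
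\[
\chi_\iota(z)=H\Big(\frac{z-u_\iota}{u_\iota'-u_\iota}\Big)-H\Big(\frac{z-u_{\iota+1}}{u_{\iota+1}'-u_{\iota+1}}\Big).
\]
Then $\sum_\iota\chi_\iota=1$ on $\C$, and $\chi_\iota(z)=0$ unless $u\in I_\iota=[u_\iota,u'_{\iota+1}]$. To each piece we attach a scale $d_\iota\approx|I_\iota|$ and a truncation length $X_\iota$:
\[
\begin{array}{l|l|c|c}
\text{type}&I_\iota&d_\iota&X_\iota\\ \hline
\text{central}&[z_j-2h,z_j+2h]&h&c_1\tau h\\
\text{near}&z_j\pm[\ell/2,2\ell],\ \ 2h\le\ell\le d_0&\ell&c_1\tau\ell\\
\text{middle}&\text{the remaining $l+1$ intervals}&1&c_1\tau\\
\text{far}&\pm[\ell/2,2\ell],\ \ \ell\ge2L&\ell&c_1\tau\ell^{n-1}
\end{array}
\]
On a non-central piece $|\theta'|\approx X_\iota/\tau$. We fix a power of two $c_1\le1$ so small that $4X_\iota\le\tau|\theta'|$ there. Over a central piece $X_\iota|y|\lesssim1$ in $\Omega$. So \eqref{imtheta} gives, for every piece,
\begin{equation}\label{decay}
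e^{2X_\iota|y|}|e^{2it\theta}|\lesssim e^{-ctd|y|},\qquad z\in\up,\ u\in I_\iota .
\end{equation}
Let $\Upsilon=\exp(-c\,d^2/y^2)$, with $c$ small. Then
\begin{equation}\label{ups}
|\dbar K|+|\dbar\chi_\iota|\lesssim\Upsilon/d .
\end{equation}
Any positive power of $\Upsilon$ absorbs the factor $e^{Cd/|y|}$ implicit in $\preceq$.

In $\up$, with the sign $\pm=\sigma(u)$, define
\[
\alpha=\sum_\iota\chi_\iota(A^\pm_{X_\iota}-1),\qquad\Phi=\Delta^\pm e^{2it\theta}\sum_\iota\chi_\iota B^\pm_{X_\iota}.
\]
The lens-opening matrix is $\mathcal O=I+K(W+\mathcal D)$, where
\[
W=\begin{pmatrix}0&0\\ \sigma\Phi&0\end{pmatrix},\ \mathcal D=\begin{pmatrix}\alpha&0\\0&0\end{pmatrix}\ \text{in }\up,\qquad
W=\begin{pmatrix}0&\sigma\Phi^*\\0&0\end{pmatrix},\ \mathcal D=\begin{pmatrix}0&0\\0&\alpha^*\end{pmatrix}\ \text{in }\dn .
\]
It equals $I$ outside $\Omega$. The diagonal term $\mathcal D$ is absent from the usual lens opening. It is needed to make the residual small in the norm $\|\cdot\|_*$.

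To glue the models, let $\Pi_j=[H(w/d_0+2)-H(w/d_0-1)]K_0(|y|/d_0)$. This function equals $1$ on $Q_j$ and vanishes outside $2Q_j$. Put
\[
Y^0=\Big(1,\sum_j\frac{q_j}{2i(z-z_j)}\Big),\qquad Y^j=\Big(1,\sum_{j'\ne j}\frac{q_{j'}}{2i(z-z_{j'})}\Big)\hat M_j,
\]
and $Y=Y^0+\sum_j\Pi_j(Y^j-Y^0)$. The row $Y$ has no jump on $\R$. By \eqref{modeldbar} and \eqref{modelout},
\begin{gather}
|Y_1-1|+|Y_2|\lesssim h/d_h,\qquad\dbar Y=-(\dbar K)YW_j\ \text{ in }Q_j,\label{Y1}\\
|Y_2|\lesssim h,\quad|\dbar Y_1|\lesssim\Upsilon h^2,\quad|\dbar Y_2|\lesssim\Upsilon h^3\quad\text{in }2Q_j\setminus Q_j,\label{Y2}
\end{gather}
and $\dbar Y=0$ elsewhere. Our approximate solution is
\begin{equation}\label{trial}
f=F\delta^{\sigma_3},\qquad F=Y\mathcal O .
\end{equation}

\begin{lemma}\label{lensest}
In $\up$,
\[
\alpha\preceq\varkappa,\qquad\dbar(K\alpha)\preceq\Upsilon\frac\varkappa d,\qquad\Phi\preceq e^{-ctd|y|},\qquad\dbar\Phi\preceq\Upsilon\frac\varkappa d\,e^{-ctd|y|}.
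\]
\end{lemma}

\begin{proof}
For $z\in\Omega$ and $u\in I_\iota$ we have $\mathcal P[g_{X_\iota}]\lesssim\varkappa^2d/|y|$. On central and near pieces this follows from \eqref{poisson}. On the others it follows from $\|g_X\|_{L^1}\lesssim\mu(X)^2$. By (S2) and \eqref{pt1}, if $u\in I_\iota\cap I_{\iota'}$, then
\[
A^\pm_{X_\iota}-1\preceq\varkappa,\qquad B^\pm_{X_\iota}\preceq e^{2X_\iota|y|},\qquad B^\pm_{X_\iota}-B^\pm_{X_{\iota'}}\preceq\varkappa\,e^{2\max(X_\iota,X_{\iota'})|y|}.
\]
Now use $\sum\dbar\chi_\iota=0$, \eqref{growth}, \eqref{decay} and \eqref{ups}.
\end{proof}

\begin{lemma}\label{cone}
Let $z_j+w\in Q_j\cap\up$ and $|\Im w|\ge\kappa|\Re w|$. Then
\begin{align*}
|(\Phi-\Phi_j)(z_j+w)|&\lesssim\mu_0^p\,e^{-ct|w|^2},\\
|(\Phi-\Phi_j)(z_j+w)+(\Phi-\Phi_j)(z_j-w)|&\lesssim\mu_0\,e^{-ct|w|^2}.
\end{align*}
\end{lemma}

\begin{proof}
Here $\ba$ and $E$ are bounded. Let $X=c_1/h$, which is the smallest $X_\iota$. In $\C_+$ write
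\[
aB^+_{X_\iota}-b_X=a(B^+_{X_\iota}-R_X^+)+ab_X(T_X-T).
\]
By (S2), \eqref{pt1}, \eqref{poisson} and Lemma \ref{good}, this is $O(\mu_0e^{2X_\iota|y|+CX|w|})$. The same holds for $a^*B^-_{X_\iota}-b_X$ in $\C_-$. Since $\Delta^\pm=\ba E$, \eqref{decay} gives
\[
\Phi=b_XEe^{2it\theta}+O(\mu_0e^{-ct|w|^2}).
\]
Write $2t\theta=2t\theta(z_j)+tP''(z_j)w^2+\mathcal Z(w)$. By Proposition \ref{Eexp},
\[
b_XEe^{2it\theta}-\Phi_j=\Psi_j(w)\big[b_X(z_j+w)e^{i\mathcal Y(w)}e^{i\mathcal Z(w)}-b(z_j)\big],
\]
where $\Psi_j$ is even and $|\Psi_j|\lesssim e^{-c_2t|w|^2}$ with $c_2=c_2(P,V,\kappa)>0$.

Let $\Lambda=\exp(C|w|/h+C_2t|w|^3)$, with a suitable $C_2=C_2(P,V)$. The three factors in the bracket differ from $b(z_j),1,1$ by $O(\mu_0^p\Lambda)$, and their even parts differ from these numbers by $O(\mu_0\Lambda)$. For $b_X$ this is \eqref{bexp}. For $e^{i\mathcal Y}$ it follows from Proposition \ref{Eexp} and $\mu(1/|w|)\le\mu_0(1+|w|/h)^2$. For $e^{i\mathcal Z}$ it follows from $h\lesssim\mu_0^p$ and
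\[
|\mathcal Z(w)|\lesssim h(|w|/h)^3,\qquad|\mathcal Z(w)+\mathcal Z(-w)|\lesssim h^2(|w|/h)^4 .
\]
Since $\mu_0^{2p}\lesssim\mu_0$, the bracket is $O(\mu_0^p\Lambda^3)$ and its even part is $O(\mu_0\Lambda^3)$. For small $d_0$, the Gaussian factor absorbs $\Lambda^3$.
\end{proof}

The function $f$ is a trial function with $q_f=q_{as}$. To check this, fix $t$ and allow constants to depend on the Schwartz function $q_0$. Then $\delta^{\pm1}$ and $\Delta^\pm$ are bounded, and $\delta=1+O(z^{-1})$. The Volterra equations for $G_J$ show that $A_X^\pm-1=O(X^{-N})$ for every $N$, and that $e^{\pm2iXz}B_X^\pm$ is bounded and $O(X^{-N}|z|^{-1}+|z|^{-2})$, uniformly in $X$ and $z\in\C_\pm$. Over far pieces $X_\iota\gtrsim|z|$, so $\mathcal O=I+O(z^{-2})$. Finally, $\gamma_X$ decays rapidly and can replace $\mu(X)$ in the estimates on far pieces. This gives the integrability of $\rho$ and $\dbar f$ from the formulas of the next section.

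\section{Errors from the $\dbar$-problem and the real line}\label{s:err}

Put
\[
\Xi(v,t)=\sum_{\iota\text{ non-central}}\int_\R\chi_\iota\,(B^\pm_{X_\iota}-R^\pm)\,\Delta^\pm e^{2it\theta}\,du,\qquad\pm=\sigma|_{I_\iota}.
\]

\begin{prop}\label{errors}
The function \eqref{trial} satisfies
\[
\NN(f)\lesssim h^{1/2}\mu_0^p+\mu(\tau),\qquad|\LL(f)+\overline\Xi|\lesssim h\mu_0+\mu(\tau)^2 .
\]
If $l=0$, the right sides can be replaced by $\mu(\tau)$ and $h\mu(\tau)+\mu(\tau)^2$.
\end{prop}

\begin{proof}
We shall meet two sums over $\ell\in2^{\mathbb Z}$:
\begin{align*}
\Sigma_1&=\sum_\ell\min(\ell,1)^{1/2}\mu(\tau\max(\ell,h))\lesssim h^{1/2}\mu_0^p+\mu(\tau),\\
\Sigma_2&=\sum_\ell\min(\ell,h)\,\mu(\tau\max(\ell,h))\lesssim h\mu_0 .
\end{align*}
Only the range $h\le\ell\le1$ of $\Sigma_1$ needs comment. If $s<\frac12$, its terms are at most $\ell^{1/2-s'}\mu(\tau)$. If $s\ge\frac12$, they are at most $h^{1/2}\mu_0$, and $\mu_0\log\tau\lesssim\mu_0^p$. When $l=0$ only $\ell\ge1$ occurs, and the sums are $O(\mu(\tau))$ and $O(h\mu(\tau))$. There are then no squares $Q_j$, so the last assertion follows from the same proof.

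\emph{The real line.} On $D_\pm$ let $\alpha$ be the boundary value from $\up$, and let $\beta=\sum\chi_\iota(B^\pm_{X_\iota}-R^\pm)$.

On $D_+$ put $U=(Y_1\delta,Y_2/\delta)$. Then $(f_{1-},f_{2+})=U$ and
\[
\rho=U_1(\alpha,\bar\beta e^{-2it\theta})+U_2(\beta e^{2it\theta},\bar\alpha).
\]
Both vectors in parentheses have $|\cdot|_*^2=\mathcal Q^+(\alpha,\beta)$.

On $D_-$ put $\tilde\delta=a\delta_+=\delta_-/\bar a$, so that $\tilde\delta^{-2}=\Delta^-$, and let $U=(Y_1\tilde\delta,Y_2/\tilde\delta)$. Then
\[
f_{1+}=\frac{U_1}a,\quad f_{2-}=\frac{U_2}{\bar a},\quad f_{1-}=\bar aU_1-be^{2it\theta}U_2+Z_1,\quad f_{2+}=aU_2-\bar be^{-2it\theta}U_1+Z_2,
\]
where
\[
Z=U_1(\bar a\alpha,-a\bar\beta e^{-2it\theta})+U_2(-\bar a\beta e^{2it\theta},a\bar\alpha).
\]
Both vectors in parentheses have $|\cdot|_r^2=\mathcal Q^-(\alpha,\beta)$. Since $|a|^2-|b|^2=1$, we get $\rho=-(Z_1+rZ_2,\ Z_2+\bar rZ_1)$. Hence $|\rho|_*=|Z|_r$, and
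\[
\rho_1f_{2+}+\rho_2f_{1-}=-Z_1(f_{2-}-\rho_2)-Z_2(f_{1+}-\rho_1).
\]

In both cases $|U_1|=|Y_1|$, $|U_2|=|Y_2|$ and $U_1^2=Y_1^2\overline{\Delta^\pm}$. Thus $|\rho|_*\lesssim\sum\chi_\iota g_{X_\iota}^{1/2}$, and
\begin{equation}\label{line}
\rho_1f_{2+}+\rho_2f_{1-}=\overline{\beta\Delta^\pm}e^{-2it\theta}Y_1^2+\beta e^{2it\theta}U_2^2\pm2U_1U_2\Re\alpha+O(|\rho|_*^2).
\end{equation}
Since the $z_j$ are good, $\int_{I_\iota}g_{X_\iota}\lesssim\min(d_\iota,1)\mu(\tau d_\iota)^2$. Therefore $\|\rho\|_*\lesssim\Sigma_1$. By \eqref{Y1}, replacing $Y$ by $(1,0)$ in the explicit terms of \eqref{line}, and dropping the central pieces, changes their integral by
\[
O\Big(\sum_\iota\frac h{d_\iota}\int_{I_\iota}g_{X_\iota}^{1/2}\Big)=O(\Sigma_2).
\]
So the integral of \eqref{line} is $\overline\Xi+O(\Sigma_2+\Sigma_1^2)$.

\emph{The plane.} We have $\det(\dbar f,f)=\det(\dbar F,F)$ and, by \eqref{growth}, $\ba\,\dbar f\preceq|\dbar F|$. Using \eqref{Y1} and $W_jW=0$, write $\dbar F=S_1+S_2+S_3$, where
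\begin{align*}
S_1&=\sum_j\mathbf 1_{Q_j}(\dbar K)Y(W-W_j),\\
S_2&=Y\dbar(K\mathcal D)+KY\dbar W-\sum_j\mathbf 1_{Q_j}K(\dbar K)YW_j\mathcal D,\\
S_3&=\mathbf 1_{\C\setminus\bigcup Q_j}\big[(\dbar Y)\mathcal O+(\dbar K)YW\big].
\end{align*}

The term $S_1$ lives where $|y|\approx|w|$, and Lemma \ref{cone} gives $|S_1|\lesssim\mu_0^p|w|^{-1}e^{-ct|w|^2}$. Its contribution to $\NN(f)$ is $O(h^{1/2}\mu_0^p)$. In $Q_j$,
\[
\det(S_1,F)=\begin{cases}\sigma(\dbar K)(\Phi-\Phi_j)Y_2^2&\text{in }\up,\\ -\sigma(\dbar K)(\Phi-\Phi_j)^*Y_1^2&\text{in }\dn.\end{cases}
\]
Both regions are invariant under $w\mapsto-w$, and $\sigma\dbar K$ is even. Up to $O(h)$, $Y$ is the first row of $\hat M_j$, whose entries have even squares. So by Lemma \ref{cone}, the contribution to $\LL(f)$ is at most a multiple of
\[
(\mu_0+h\mu_0^p)\int_\C|w|^{-1}e^{-ct|w|^2}dA\lesssim h\mu_0 .
\]

The term $S_2$ lives in $\Omega$, and Lemma \ref{lensest} gives $S_2\preceq\Upsilon\varkappa/d$. The part of $\Omega$ where $d\approx\ell$ is covered by $O(1)$ squares of side $\ell$. So the contribution to $\NN(f)$ is $O(\Sigma_1)$. In $\up$ the second component of $S_2$ vanishes and $F_2=Y_2$. In $\dn$ the first component vanishes, $F_1=Y_1$, and the second component is
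\[
Y_2\dbar(K\alpha^*)+\sigma KY_1\dbar\Phi^*-\sum_j\mathbf 1_{Q_j}\sigma K(\dbar K)Y_1\Phi_j^*\alpha^* .
\]
Thus every term of $\det(S_2,F)$ has an extra factor $Y_2$ or $e^{-ctd|y|}$. Since $\Upsilon^{1/2}\lesssim|y|/d$,
\[
\Upsilon^{1/2}e^{-ctd|y|}\lesssim\min(1,(td^2)^{-1})\lesssim h/d_h .
\]
Hence $|\det(S_2,F)|\lesssim\varkappa h/(d\,d_h)$, and its integral over $\Omega$ is $O(\Sigma_2)$.

In $S_3$, the term with $\dbar K$ is $O(e^{-ctd^2})$ and lives where $|y|\approx d\ge d_0$, so it is negligible. By \eqref{Y2}, the other term contributes $O(h^2)$ to $\NN(f)$. It contributes $O(h^3)$ to $\LL(f)$, because $\det((\dbar Y)\mathcal O,Y\mathcal O)=\det\mathcal O\cdot\det(\dbar Y,Y)$. As $h\lesssim\mu_0^p$ and $h^2\lesssim\mu_0$, the proof is complete.
\end{proof}

\section{Separate contributions and a maximal estimate}\label{s:max}

Put
\[
\EE(t)=t^{-1/(2k)}\mu(t)+t^{-1/2}\mu(\sqrt t),
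\]
with the second term omitted when $l=0$. We estimate $\Xi$ by linearizing the supremum in $t$ and using $TT^*$, as in the linear theory \cite{Car,KR}.

\begin{prop}\label{maximal}
With $\tau$ running over all sufficiently large powers of $4$,
\[
\sum_\tau\EE(\tau)^{-2}\int_{V_\lambda}\sup_{\tau\le t<4\tau}|\Xi(v,t)|^2\,dv\lesssim1 .
\]
\end{prop}

\begin{proof}
Fix $\tau$. Since $\Xi$ is continuous in $t\in[\tau,4\tau)$, it suffices to estimate $\Xi(v,t(v))$ for a measurable function $t(v)$ with values in this interval. Label the pieces so that their types, their signs and the numbers $d_\iota,X_\iota$ do not depend on $v$. For non-central $\iota$ define $\mathcal K_\iota:L^2(\R)\to L^2(V_\lambda)$ by
\[
\mathcal K_\iota\phi(v)=\int\phi(u)\,\chi_\iota\Delta^\pm e^{2it(v)(vu+P(u))}\,du .
\]
The kernel $\mathcal J_\iota(v,v')$ of $\mathcal K_\iota\mathcal K_\iota^*$ is an oscillatory integral over $I_\iota(v)\cap I_\iota(v')$. By \eqref{symbol}, its amplitude has bounded supremum and bounded variation. With $t=t(v)$ and $t'=t(v')$, its phase is a polynomial $2\Psi$, where
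\[
\Psi'=t'(v-v')+(t-t')(v+P'(u)),\qquad\Psi''=(t-t')P''(u).
\]
Let $\Theta=\tau|v-v'|$. Recall that $|v+P'|\approx X_\iota/\tau$ on $I_\iota(v)$. Call $\iota$ \emph{resonant} if $C^{-1}\Theta\le|t-t'|X_\iota/\tau\le C\Theta$, with $C$ large. Van der Corput's lemma \cite[Ch.~VIII]{St} gives the following bounds.
\begin{itemize}
\item If $\iota$ is not resonant, then $|\Psi'|\gtrsim\Theta$, so $|\mathcal J_\iota|\lesssim\min(d_\iota,\Theta^{-1})$.
\item If $\iota$ is resonant and near or far, then $|P''|\approx X_\iota/(\tau d_\iota)$. So $|\Psi''|\gtrsim\Theta/d_\iota$ and $|\mathcal J_\iota|\lesssim(d_\iota/\Theta)^{1/2}$.
\item If $\iota$ is resonant and middle, then $|t-t'|\approx\Theta$. The interval $[-2L,2L]$ splits into finitely many intervals, on each of which some $|P^{(N)}|$ with $2\le N\le k$ is bounded below. So $|\mathcal J_\iota|\lesssim\Theta^{-1/k}$.
\end{itemize}
For near pieces, $\mathcal J_\iota=0$ unless $|v-v'|\lesssim d_\iota$. Schur's test now yields
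\[
\|\mathcal K_\iota\|\lesssim d_\iota^{1/2}\tau^{-1/4}\ \text{ (near)},\qquad\|\mathcal K_\iota\|\lesssim\tau^{-1/(2k)}\ \text{ (middle)}.
\]
Only $O(1)$ far pieces are resonant for a given pair $v,v'$. Hence $\sum_{\rm far}d_\iota^{-1/2}|\mathcal J_\iota|\lesssim\Theta^{-1/2}$. So the operator $(\phi_\iota)\mapsto\sum_{\rm far}d_\iota^{-1/4}\mathcal K_\iota\phi_\iota$ has norm $O(\tau^{-1/4})$ from $\ell^2(L^2)$ to $L^2(V_\lambda)$. By Lemma \ref{trunc},
\begin{equation}\label{three}
\Big\|\sup_t|\Xi|\Big\|_{L^2(V_\lambda)}\lesssim\tau^{-1/4}\sum_{\rm near}d_\iota^{1/2}\gamma_{X_\iota}+\tau^{-1/(2k)}\gamma_{c_1\tau}+\tau^{-1/4}\Big(\sum_{\rm far}d_\iota^{1/2}\int_{I_\iota}g_{X_\iota}\Big)^{1/2}.
\end{equation}

It remains to divide by $\EE(\tau)$ and sum the squares. The sequence $\gamma_X/\mu(X)$ has $\ell^2$ norm at most $1$, which settles the middle term. For the near terms use
\[
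\tau^{-1/4}d_\iota^{1/2}\mu(X_\iota)\lesssim\begin{cases}h\mu_0\,(h/d_\iota)^{s-1/2},&s>\frac12,\\ \tau^{-1/4}\mu(\tau)\,d_\iota^{1/2-s'},&s<\frac12,\end{cases}
\]
and Young's inequality for sequences. If $s=\frac12$, then $k\ge3$. The first term of \eqref{three} is then $O(\tau^{-3/4}\log\tau)$, whereas $\EE(\tau)\gtrsim\tau^{-1/6-s'}$ and $\frac16+s'<\frac34$.

For the far terms, $2(n-1)s\ge(n-1)/n\ge\frac12$ implies $d_\iota^{1/2}\lesssim\mu(\tau)^2/\mu(X_\iota)^2$. Their total contribution is therefore at most a multiple of
\[
\sum_\tau\sum_{\rm far}\mu(X_\iota)^{-2}\int_{I_\iota}g_{X_\iota}.
\]
The pair $(X_\iota,I_\iota)$ determines $\tau$, and the far intervals have bounded overlap. So this sum is $O(\|\mathcal G\|_{L^1})$.
\end{proof}

\section{Asymptotics representation}\label{s:rep}

We first collect the result for Schwartz data.

\begin{prop}\label{schwartz}
Given $V$, a gauge $\mu$ and $\epsilon>0$, there are $\lambda,C,t_0$ with the following property. For every Schwartz $q_0$ obeying $\mu$ there is a set $V'\subset V_\lambda$ with $|V\setminus V'|\le\epsilon$ such that, for $v\in V'$ and $t\ge t_0$,
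\begin{equation}\label{quant}
|q(vt,t)-q_{as}(vt,t)|\le C\EE(t).
\end{equation}
If moreover $R(z_j)=0$ for all $j$, then
\begin{equation}\label{born}
\Big|\pi q(vt,t)-\int_\R\bar R\,\delta_+\delta_-e^{-2it\theta}du\Big|\le C\big(t^{-1/2-ps}+t^{-2s}\big).
\end{equation}
\end{prop}

\begin{proof}
Choose $\lambda$ by \eqref{bad} so that $|V\setminus V_\lambda|\le\epsilon/2$. We have $\mu_0^{2p}\lesssim\mu_0$, and $\mu(\tau)\lesssim\tau^{-1/(2k)}$ because $s\ge\frac1{2k}$. So Propositions \ref{hyper} and \ref{errors} give $|q-q_{as}|\lesssim\EE(t)+|\Xi|$ on $V_\lambda$. By Proposition \ref{maximal} and Chebyshev's inequality, $|\Xi|\le C\EE(t)$ for all $t\ge t_0$ outside a set of velocities of measure $\epsilon/2$. This proves \eqref{quant}.

If all $R(z_j)$ vanish, then $Y=(1,0)$ and $q_f=0$. The determinant $\det(\dbar F,F)$ equals $-\sigma\dbar(K\Phi^*)$ in $\dn$ and vanishes elsewhere. By Stokes' theorem, the area term of $\LL(f)$ is $\int_\R\bar\Phi\,du$. With \eqref{line} this gives
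\[
\LL(f)=\sum_\pm\int_{D_\pm}\overline{R^\pm\Delta^\pm}e^{-2it\theta}du+O(\NN(f)^2).
\]
On $D_\pm$ we have $\overline{R^\pm\Delta^\pm}=\bar R\delta_+\delta_-$. Since $\NN(f)^2\lesssim t^{-1/2-ps}+t^{-2s}$, \eqref{born} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fast}]
Let $q^{(N)}$ be the approximating Schwartz solutions, and let $\mu$ be a common gauge for their data. By Lemma \ref{L2} we may assume $R^{(N)}\to R$ almost everywhere. Fix $V$ and $\epsilon$, and let $V_N'$ be the sets from Proposition \ref{schwartz}. The set $V'$ of velocities that belong to infinitely many $V_N'$ satisfies $|V\setminus V'|\le\epsilon$.

For almost every $v\in V'$ we have $R^{(N)}(z_j)\to R(z_j)$ and $|R(z_j)|<1$ for all $j$. By Fubini's theorem we may also assume that $q^{(N)}(vt,t)\to q(vt,t)$ for almost every $t$. Fix such a $v$, and keep only those $N$ for which $v\in V_N'$.

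The first bound in \eqref{etaexp} holds at $z_j$ for $\eta^{(N)}$, uniformly in $N$. So it holds for $\eta$. Consequently the limit \eqref{vartheta} exists and equals
\[
\int_{D_-}\frac{\eta(\xi)-\nu_j\mathbf 1_{|\xi-z_j|<d_0}}{\xi-z_j}\,d\xi-\varepsilon_j\nu_j\log d_0 .
\]
The region $|\xi-z_j|<1/X$ contributes $O(\mu(X)^p)$ to this integral, and the same is true for each $\eta^{(N)}$. On the remaining region we use $\eta^{(N)}\to\eta$ in $L^1+L^2$. Thus $\vartheta_j^{(N)}\to\vartheta_j$, and $q_{as}^{(N)}(vt,t)\to q_{as}(vt,t)$ for every $t$.

Hence $q$ satisfies \eqref{quant} for almost every $t\ge t_0$. Since $\mu(t)=o(t^{-s})$, this is the assertion of Theorem \ref{main} for this $v$, and of Theorem \ref{fast} when $l=0$. Finally, $\epsilon$ is arbitrary, and countably many intervals $V$ cover all but finitely many velocities.
\end{proof}

\section{Optimality}\label{s:sharp}

We prescribe the reflection coefficient. Let $C_\pm$ be the Cauchy projections on $L^2(\R)$, with $C_+-C_-=1$.

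\begin{lemma}\label{build}
Let $0<s<2$. Let $R^{(N)}$ be smooth functions supported in a fixed compact set, with $|R^{(N)}|\le\frac12$ and $R^{(N)}(-u)=\overline{R^{(N)}(u)}$. Suppose that $R^{(N)}\to R$ pointwise and in $H^s$. Then the corresponding Schwartz solutions converge locally uniformly to a continuous $L^{2,s}$-solution $q$. Its datum is real, lies in every Sobolev space, and has reflection coefficient $R$. Moreover,
\begin{equation}\label{born0}
\Big|\pi q(x,t)-\int\bar r\Big|\le\|C_+\bar r\|_{L^2}^2,\qquad r=Re^{2i(xz+tP)} .
\end{equation}
\end{lemma}

\begin{proof}
For each $R^{(N)}$, the equations $\rho(m)=0$ and \eqref{exact} with $f=(1,0)$ read
\[
m_{1-}=1+C_-(rm_{2+}),\qquad m_{2+}=-C_+(\bar rm_{1-}),\qquad\pi q=\int\bar r\,m_{1-}.
\]
The Neumann series converges geometrically in $L^2$. Each of its terms is continuous under bounded pointwise convergence of $r$ with fixed compact support. This gives locally uniform convergence in $(x,t)$. It also gives $\|m_{2+}\|_{L^2}\le\frac43\|C_+\bar r\|_{L^2}$. Since $\pi q-\int\bar r=\int(C_+\bar r)\,C_-(rm_{2+})$, we obtain \eqref{born0}, first for $R^{(N)}$ and then for $R$.

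By (S1) and (S4),
\[
\|q_0^{(N)}\|_{L^2(X,\infty)}\lesssim\|b^{(N)}_{(X,\infty)}\|_{L^2}\lesssim\big\|C_+\big(\overline{R^{(N)}}e^{-2iXz}\big)\big\|_{L^2}.
\]
The right side is a Fourier tail of $R^{(N)}$. So convergence in $H^s$ makes the $L^{2,s}$ tails of $q_0^{(N)}$ at $+\infty$ uniformly small. By (S3), the tails at $-\infty$ are controlled in the same way by $R^-=Re^{2i\arg a}$. These functions also converge in $H^s$. Indeed, $\arg a$ is a multiple of the Hilbert transform of $\eta$, and composition with a smooth function that has bounded derivatives and vanishes at $0$ is continuous on $H^s(\R)$ \cite{RS}. Hence $q_0^{(N)}\to q_0$ in $L^{2,s}$, and Lemma \ref{L2} identifies the reflection coefficient.

Finally, the trace formulas \cite{FT} express the conserved quantities as moments of $\eta^{(N)}$, and these are bounded in $N$. By the Gagliardo--Nirenberg inequality, the conserved quantities bound every Sobolev norm.
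\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, parts (1) and (2)]
The example consists of distant wave packets of frequency near $0$, which cross every ray of $V$ before they disperse. It is modeled on \cite{DK}. By (S3), the map $q\mapsto\overline{q(-x,t)}$ changes the signs of $P$ and $v$. So we may assume $V=[v_1,v_2]\subset(0,\infty)$.

Choose $\epsilon>0$ such that $2|P|\le v_1$ and $2|P'|\le v_1$ on $[-2\epsilon,2\epsilon]$. Let $\phi\not\equiv0$ be smooth and even, with $0\le\phi\le1$ and support in $\epsilon\le|u|\le2\epsilon$. For a rapidly increasing sequence $t_N\geq1$, $N\geq1$, put
\[
R=\sum_NR_N,\qquad R_N(u)=\epsilon_N\,\phi(t_N^{1/n}u)\,e^{-2it_Nu}.
\]
Take $\epsilon_N=2^{-N-3}t_N^{1/(2n)-s}$ in case (1) and $\epsilon_N=\frac18$ in case (2). The supports are disjoint, $|R|\le\frac18$, and $\|R_N\|_{H^s}\lesssim\epsilon_Nt_N^{s-1/(2n)}$ is summable. So Lemma \ref{build} applies to the partial sums. On the support of $R$ we have $\theta'\ge v_1/2$, so $q_{as}=0$.

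Let $v\in V$ and $t=t_N/v$, so that $x=t_N$. Then $2t|P|\le1$ on the support of $R_N$. With $\varpi_N=\epsilon_Nt_N^{-1/n}\int\phi$, we get
\[
\Big|\int\bar R_Ne^{-2it\theta}\Big|\ge\tfrac12\varpi_N,\qquad2\|R_N\|_{L^2}^2\le\tfrac14\varpi_N .
\]
The sum of the earlier terms is a smooth function that does not depend on $t_N$. By nonstationary phase, its contributions to $\int\bar r$ and $\|C_+\bar r\|_{L^2}$ decay faster than any power of $t_N$, uniformly in $v$. The later terms have arbitrarily small $L^1$ and $L^2$ norms if $t_{N+1},t_{N+2},\dots$ are large. We can therefore choose the $t_N$ inductively so that all these contributions are $o(\varpi_N)$. Then \eqref{born0} gives
\[
|q(vt,t)|\gtrsim\epsilon_Nt_N^{-1/n}\quad\text{at }t=t_N/v,\ \text{ for large }N .
\]
This proves (2). It proves (1) if we also require $\omega\ge4^N$ on $[t_N/v_2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part (3)]
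Here a time average of $q$ detects the mean of $R$ at scale $t^{-1/2}$ around a stationary point, whereas $q_{as}$ detects only its value at that point.

For $z_0\ne0$ and $v=-P'(z_0)$, the stationary points lie in $\{\pm z_0\}$, and $\theta(z_0)\ne\theta(-z_0)$. So there is a compact interval $J$, with $0\notin J$ and $-P'(J)\subset V$, such that
\[
|\theta(u)-\theta(z_0)|\gtrsim(u-z_0)^2\qquad\text{for }z_0\in J,\ u\in J\cup(-J).
\]
Let $\chi\in C_c^\infty(J)$, with $0\le\chi\le1$, equal $1$ on a neighborhood of the middle half $J'$ of $J$. Let $\psi_N\ge0$ be smooth and $1$-periodic, with mean $1$ and with support of density at most $2^{-N-2}$. Let $\Lambda\geq1$ be a constant, to be fixed below. Let $R=\sum_NR_N$ be even and supported in $J\cup(-J)$, with
\[
R_N(u)=\epsilon_Nt_N^{-s/2}\chi(u)\,\psi_N(\Lambda\sqrt{t_N}\,u),\qquad u\in J .
\]
Choose $\epsilon_N>0$ so that $\|R_N\|_{H^s}+\|R_N\|_{L^\infty}\le2^{-N-1}$ for every value of $t_N\ge1$. Then Lemma \ref{build} applies. If the $t_N$ are large, the set $Z$ of points of $J'$ outside the supports of all $R_N$ has measure at least $|J'|/2$. For $z_0\in Z$ and $v=-P'(z_0)$ we have $q_{as}=0$.

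For such $v$, all partial sums of $R$ vanish at the stationary points. The integral in \eqref{born} converges along the partial sums, by the $L^2$ boundedness of the Hilbert transform. So the limiting argument of Section \ref{s:rep} shows that $q$ satisfies \eqref{born} for almost every $z_0\in Z$, with $C$ and $t_0$ depending on $z_0$. Fix such a point. Since $s>\frac12$, the function $\eta$ is H\"older continuous, and it vanishes at the endpoints of $D_-$. Hence $\delta_+\delta_-$ is continuous on $\R$. It has modulus $1$.

Fix a nonzero $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$, and let $\hat\phi(\xi)=\int\phi(x)e^{-ix\xi}dx$. Averaging \eqref{born} gives
\begin{multline}\label{avg}
\pi\int q(vt,t)e^{2it\theta(z_0)}\phi(t/t_N)\frac{dt}{t_N}\\
=\int R\,\delta_+\delta_-\,\hat\phi\big(2t_N(\theta(u)-\theta(z_0))\big)du+O\big(t_N^{-1/2-ps}+t_N^{-2s}\big).
\end{multline}
Put $\varpi_N=\epsilon_Nt_N^{-(1+s)/2}$. If the $t_N$ increase fast enough, the following are all $o(\varpi_N)$.
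\begin{itemize}
\item The error term in \eqref{avg}, because both exponents exceed $(1+s)/2$.
\item The contribution of $R_1+\dots+R_{N-1}$. This function is at most $C_N(u-z_0)^4$, with $C_N$ independent of $t_N$ and of $z_0\in Z$. So it contributes $O(C_Nt_N^{-5/2})$.
\item The contribution of the later terms, whose supremum norms can be made arbitrarily small.
\item The contribution of $R_N$ on $-J$, because $\hat\phi$ decays rapidly and $\|R_N\|_{L^1}\lesssim\epsilon_Nt_N^{-s/2}$.
\end{itemize}
Substituting $u=z_0+\xi/\sqrt{t_N}$, the remaining part becomes
\[
\varpi_N\int\psi_N(\Lambda\xi+\Lambda\sqrt{t_N}z_0)\,F_N(\xi)\,d\xi .
\]
Here $|F_N|\lesssim(1+\xi^2)^{-1}$, and $F_N(\xi)\to(\delta_+\delta_-)(z_0)\,\hat\phi(P''(z_0)\xi^2)$ locally uniformly. The weight is nonnegative and has mass $1/\Lambda$ on every interval of length $1/\Lambda$. So the modulus of the last integral is
\[
\Big|\int\hat\phi(P''(z_0)\xi^2)\,d\xi\Big|+O(\Lambda^{-1})+o(1)=\Big(\frac\pi{|P''(z_0)|}\Big)^{1/2}\int\frac{\phi(x)}{\sqrt x}\,dx+O(\Lambda^{-1})+o(1).
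\]
The constant in $O(\Lambda^{-1})$ is bounded by the total variation of $\hat\phi(P''(z_0)\xi^2)$, which depends only on $\phi$. Fix $\Lambda$ large at the outset, so that this modulus is bounded below for all $z_0\in J$. Then for each large $N$ there is $t\in[t_N,2t_N]$ with $|q(vt,t)|\gtrsim\varpi_N$. Requiring also that $\omega\ge N/\epsilon_N$ on $[t_N,\infty)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
The spaces $L^{2,s}$ are nested. Sufficiency is Theorem \ref{main} with $k=n$ and $s=\frac{n-1}{2n}$. Necessity follows from Theorem \ref{sharp}(2) when $n=2$. When $n\ge3$ it follows from Theorem \ref{sharp}(1), with $s$ slightly below $\frac{n-1}{2n}$ and $\omega(t)=\log t$.
\end{proof}

\end{document}
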